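# How much light gets through a disordered amplifier?

Claude

*Autonomous unpublished manuscript*

*The time-independent wave equation predicts that gain shortens the localization length as much as absorption does. This prediction is known to concern unstable samples, and we derive the laws that replace it. In a random chain of length $L$, any static gain profile that keeps the sample stable, with polynomially bounded amplified noise, changes the logarithm of the transmission by only $O(\ln L)$. A saturated amplifier therefore has exactly the passive localization length, at any pump strength. For the time-dependent equations of the field and a fast-relaxing inversion, we prove a sharp lower bound on the emitted power that holds for every realization of the disorder. The output grows in proportion to $L$, although the coherent transmission of a stationary state decays exponentially.*

Laser-like emission from scattering gain media [1] raised the question of how amplification affects Anderson localization. The time-independent wave equation answers that gain and loss of equal strength give the same decay of the transmission [2,3]. Jiang, Li and Soukoulis [4] traced this symmetry to a hidden assumption of finite output. Using the multiple-reflection series of a Fabry-Perot cavity and simulations of a random stack, they showed that the output grows without bound above threshold. They concluded that long samples require the coupling between field and matter, and left that problem open.

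Later work has clarified the instability [5] and described the resonances that set the threshold [6,7]. Saturated random media have been simulated with the Maxwell-Bloch equations [8], and steady-state laser theory gives self-consistent equations for them, also with an injected signal [9]. To our knowledge, none of these studies determines how the transmission or the output of a saturated sample depends on its length. We obtain both laws here. For static gain we find the true localization length. For dynamic gain we bound the output without assuming that the motion is stationary or even regular.

We use the coupled-mode form of the wave equation on $L$ sites,

$$\dot\psi=(-iH-\Gamma+D)\psi+\sqrt2\,Wu,\qquad v=u-\sqrt2\,W^\dagger\psi,\qquad \Gamma=WW^\dagger. \tag{1}$$

Here $H$ is Hermitian, $u$ and $v$ are the incoming and outgoing amplitudes, and $D=\mathrm{diag}(D_x)$ is the gain. The gain obeys the usual rate equation [10], with pump $g_x\ge0$ and relaxation time $\tau$:

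$$\tau\dot D_x=g_x-(1+I_x)D_x,\qquad I_x=|\psi_x|^2. \tag{2}$$

The net emitted power $P=\frac12(|v|^2-|u|^2)$ satisfies

$$\tfrac12\tfrac{d}{dt}|\psi|^2=\sum_xD_xI_x-P. \tag{3}$$

We write $G=\sum_xg_x$ and $K=\mathrm{tr}\,\Gamma$. The simplest example is a single site with $G>K$ and no input. Its gain settles at $D=K$ and it emits $P=G-K$. We will see how much of this gain clamping survives when there are many localized modes.

The *random chain* has $(H\psi)_x=\psi_{x-1}+\psi_{x+1}+V_x\psi_x$ with $\psi_0=\psi_{L+1}=0$. The $V_x$ are independent, with a common bounded density of compact support. There is one port at each end, $W=\sqrt\kappa\,(e_1,e_L)$, so $K=2\kappa$. For a static profile $D$ put

$$R_D(\nu)=(\nu-H+i\Gamma-iD)^{-1},\quad a_D=\det R_D^{-1},\quad S_D=1-2iW^\dagger R_DW.$$

Since $R_D(L,1)=1/a_D$, the transmission is $T_D=4\kappa^2/|a_D|^2$. We call $D$ *stable* if all zeros of $a_D$ lie in the open lower half-plane. The imaginary parts of these zeros add up to $\mathrm{tr}D-2\kappa$, so stability implies $\mathrm{tr}D<2\kappa$. The amplification of broadband noise is measured by

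$$\mathcal E(D)=\int_{-\infty}^\infty\|S_D(\nu)-1\|^2\,d\nu.$$

**Result I.** *Fix a real frequency $\omega$ and $p>0$. There are constants $C,c>0$ such that, with probability at least $1-CL^{-2}$, every stable profile $D\ge0$ with $\mathcal E(D)\le L^p$ satisfies*

$$\sum_{\ell<x\le L-\ell}D_x\le CL^{2+p/2}e^{-c\ell}\qquad(1\le\ell<L/2), \tag{4}$$

$$|\ln T_D(\omega)-\ln T_0(\omega)|\le C\ln L. \tag{5}$$

The profile may depend on the disorder in any way. This is essential, because saturation makes it do so. Below, $C$ denotes constants independent of $L$, $D$ and the realization.

We need two known facts about the restriction $H_A$ of $H$ to an interval $A$. First, for some $s\le1/4$ and $\mu>0$, uniformly in $A$ and in real $\nu$, the disorder average obeys [11]

$$\big\langle|(\nu-H_A)^{-1}_{xy}|^s\big\rangle\le Ce^{-\mu|x-y|}. \tag{6}$$

Second, Wegner's estimate [12] gives $\|(\omega-H_A)^{-1}\|\le L^3$ except with probability $CL^{-2}$.

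We also use two elementary inequalities. If $h$ is Hermitian and invertible and $Y\ge0$, then

$$|\det(h\pm iY)|\ge|\det h|,\qquad\|(h\pm iY)^{-1}\|\le\|h^{-1}\|+\|Y\|\,\|h^{-1}\|^2. \tag{7}$$

Indeed, $X=Y^{1/2}h^{-1}Y^{1/2}$ is Hermitian. The determinant equals $\det h\,\det(1\pm iX)$, and the inverse equals $h^{-1}\mp ih^{-1}Y^{1/2}(1\pm iX)^{-1}Y^{1/2}h^{-1}$.

To derive Eq. (4) we pass to the absorbing sample $-D$, as in Ref. [3]. For real $\nu$ the matrix $S_{-D}$ is a contraction, and

$$S_{-D}^{-1}=S_D^\dagger,\qquad\det S_{-D}=a_D^*/a_{-D}.$$

The zeros of $a_{-D}$ lie below the real axis, with imaginary parts adding up to $-2\kappa-\mathrm{tr}D$. Let $z_j$ be the zeros of $a_D$. Integrating factor by factor gives the Bode-Fano sum rule [13],

$$b(D)\equiv-\frac1\pi\int\ln|\det S_{-D}|\,d\nu=2\kappa+\mathrm{tr}D-\sum_j|\mathrm{Im}\,z_j|\le2\,\mathrm{tr}D. \tag{8}$$

Equality holds if $D$ is stable. So in a stable sample every part of the gain must be visible in the scattering, however deep it lies. Localization forbids this, as we now show.

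Write $D=D'+D''$, where $D''$ is the part on $\Lambda=\{\ell+1,\dots,L-\ell\}$, and put $\Delta=S_{-D'}-S_{-D}$. Use Eq. (8) as an equality for $D$ and as an inequality for $D'$. This gives

$$2\,\mathrm{tr}D''\le\frac1\pi\int\ln|\det(1+S_{-D}^{-1}\Delta)|\,d\nu\le\frac2\pi\int\|S_D\|\,\|\Delta\|\,d\nu.$$

Since $\|\Delta\|\le2$, the Schwarz inequality yields

$$\pi\,\mathrm{tr}D''\le\int\|\Delta\|\,d\nu+\Big(2\mathcal E(D)\int\|\Delta\|\,d\nu\Big)^{1/2}. \tag{9}$$

For $j,k\in\{1,L\}$, the resolvent identity gives

$$\Delta_{jk}=2\kappa\sum_{x\in\Lambda}R_{-D'}(j,x)\,D_x\,R_{-D}(x,k).$$

An absorber cannot take more than the incident power, so $4\kappa\sum_xD_x|R_{-D}(x,k)|^2\le1$. Together with $\mathrm{tr}D<2\kappa$, this gives $\|\Delta\|\le C\max_{j,\,x\in\Lambda}|R_{-D'}(j,x)|$.

Cutting the bond between $\ell$ and $\ell+1$ shows that, for $x\in\Lambda$,

$$R_{-D'}(1,x)=\frac{R_{-D'}(\ell+1,x)}{\det(\nu-H+i\Gamma+iD')_{[1,\ell]}}.$$

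The same holds at the right end. Let $\delta(\nu)$ be the distance from $\nu$ to the spectrum of $H$. Equation (7) now gives a bound that does not involve $D$:

$$\|\Delta\|\le C(\delta^{-1}+\delta^{-2})\rho,\qquad\rho=\frac1{|\det(\nu-H_{[1,\ell]})|}+\frac1{|\det(\nu-H_{[L-\ell+1,L]})|}. \tag{10}$$

Let $\nu_0=4+\sup|V|$, where the supremum is over the support of the density. At $|\nu|=\nu_0+y$ with $y\ge0$, the bound (10) is at most $C(2+y)^{-\ell-1}$. These frequencies contribute at most $C2^{-\ell}$ to $\int\|\Delta\|$.

On $|\nu|\le\nu_0$, each term of $\rho$ is a corner element of a Green function. By Eq. (6) and Markov's inequality, $\int\rho^s\le L^3e^{-\mu\ell}$ for all $\ell$ at once, except with probability $CL^{-2}$. Also $\int(\delta^{-1}+\delta^{-2})^s\le CL$, since there are $L$ eigenvalues and $2s<1$. Because $\|\Delta\|\le2$, we may raise the bound (10) to the power $s/2$. The Schwarz inequality then bounds the contribution of this range by $CL^2e^{-\mu\ell/2}$. Substitution in Eq. (9) proves Eq. (4).

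To derive Eq. (5), put $h=\omega-H$. We show that

$$L^{-C}|\det h|\le|a_D(\omega)|\le L^C|\det h|. \tag{11}$$

Choose $\ell=O(\ln L)$ so that Eq. (4) gives $\mathrm{tr}D''\le L^{-3}$. Apply Wegner's estimate to the whole chain, and to the four intervals $A$ obtained from $\Lambda$ by deleting neither, one or both end sites.

The determinant $a_D$ is the upper left entry of the product of the transfer matrices

$$M_x=\begin{pmatrix}\omega-V_x+i\Gamma_{xx}-iD_x&-1\\1&0\end{pmatrix}.$$

These matrices and their inverses are bounded by a constant $C_0$. Up to signs, the entries of their product over $\Lambda$ are the four determinants $\det(h-iD)_A$. Each is at most

$$|\det h_A|\exp\big(\|h_A^{-1}\|\,\mathrm{tr}D''\big)\le e\,|\det h_A|.$$

Hence $|a_D|\le CC_0^{4\ell}\|M\|$, where $M$ is the product over the whole chain with $\Gamma=D=0$. The entries of $M$ are $\det h$ times minors of $h^{-1}$ of order at most two, so $\|M\|\le CL^6|\det h|$. This proves the upper bound in Eq. (11).

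For the lower bound put $Z(\nu)=1+iW^\dagger(\nu-H-iD)^{-1}W$. Then

$$a_D(\omega)=\det(h-iD)\det Z(\omega),\qquad Z^{-1}=(1+S_D)/2.$$

Let $\zeta>0$ be the smaller singular value of $Z(\omega)$. By Eq. (7), $|a_D|\ge\zeta^2|\det h|$ and $\|(h-iD)^{-1}\|\le r\equiv L^3+2\kappa L^6$. Therefore

$$\|Z(\nu)-Z(\omega)\|\le2\kappa r^2|\nu-\omega|\qquad\text{for }|\nu-\omega|\le1/(2r).$$

Suppose $\zeta\le1/4$ and $L$ is large. On an interval of length $\zeta/(\kappa r^2)$ the smaller singular value of $Z$ is at most $2\zeta$, so $\|S_D-1\|\ge1/(2\zeta)$ there. Thus $\mathcal E(D)\ge1/(4\kappa r^2\zeta)$, which forces $\zeta\ge L^{-C}$.

This proves Eq. (11). It also holds for $D=0$, where the lower bound is just Eq. (7). Equation (5) follows.

Saturated amplifiers satisfy the hypotheses of Result I. Let the input be a signal $u_0e^{-i\omega t}$ plus white noise of spectral density $\sigma^2>0$ in each port, and let the pump be bounded. In the stationary-inversion approximation of steady-state laser theory [9], the gain responds to the mean intensity. A *stationary state* is then a stable $D$ with

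$$D_x=\frac{g_x}{1+I_x},\qquad I_x=2|(R_D(\omega)Wu_0)_x|^2+\frac{\sigma^2}\pi\int\sum_k|(R_DW)_{xk}|^2d\nu. \tag{12}$$

Put $J=\kappa(I_1+I_L)$. For any stable $D$, the energy balance (3) with noise gives

$$J\le\sum_xD_xI_x+2\kappa\sigma^2+|u_0|^2+J/2.$$

In a stationary state $\sum D_xI_x\le G$, so $J\le J_0\equiv2(G+2\kappa\sigma^2+|u_0|^2)$. Equation (12) also gives $\mathcal E(D)\le4\pi J/\sigma^2$. Hence $\mathcal E(D)=O(L)$, as required.

Stationary states always exist. Note first that $J\ge(\sigma^2\kappa^2/\pi)\int|a_D|^{-2}d\nu$, so $J$ diverges at the boundary of the stable set. Take a continuous $\chi(J)\in[0,1]$ equal to 1 for $J\le J_0$ and to 0 for $J\ge2J_0$. Map $D_x$ to $\chi g_x/(1+I_x)$ for stable $D$, and to 0 otherwise. This is a continuous map of the box $0\le D_x\le g_x$ into itself, so it has a fixed point. The fixed point is stable, since otherwise it would equal the stable profile $D=0$. It satisfies $\sum D_xI_x\le G$, so $J\le J_0$ and $\chi=1$.

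We can now settle the question of symmetry for these states. The passive transmission obeys a law of large numbers and a central limit theorem for $\ln T_0$ [14]. Equation (5) and the Borel-Cantelli lemma transfer both to every choice of stationary states. With $n(E)$ the integrated density of states, almost surely

$$\frac1\xi\equiv-\lim_{L\to\infty}\frac{\ln T}{2L}=\begin{cases}\int\ln|\omega-E|\,dn(E)&\text{for saturated gain of any strength},\\[3pt]\int\ln|\omega+ig-E|\,dn(E)&\text{for uniform absorption }D=-g.\end{cases} \tag{13}$$

The second line is the known Thouless formula [14] at complex frequency, and it is strictly larger than the first. The symmetry of Refs. [2,3] assigns the second value to gain as well. In fact gain neither shortens nor lengthens $\xi$, and it leaves the limiting log-normal law unchanged. The reason is Eq. (4): the gain is burnt away everywhere except within $O(\ln L)$ sites of the ends.

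We now drop the stationary-inversion approximation and treat Eqs. (1) and (2) in full. Here $H$ and $W$ are arbitrary, in any dimension and with any number of ports. We assume only that all passive modes decay. Sites with $g_x=0$ have $D_x=0$ and are omitted from sums involving $D$. A bar denotes the time average over $[0,t]$.

**Result II.** *Let $u(t)$ be bounded and continuous, fix $0<D_x(0)\le g_x$, and suppose that*

$$\epsilon\equiv\tau\big(\|\Gamma\|+3\max_xg_x\big)<1.$$

*Put $K'=K/(1-\epsilon)$. Then, for almost every initial field,*

$$\limsup_{t\to\infty}\sum_x\frac{\overline{D_x^2}}{g_x}\le K', \tag{14}$$

$$G-\sqrt{GK'}\le\liminf_{t\to\infty}\overline P\le\limsup_{t\to\infty}\overline P\le G. \tag{15}$$

Neither the condition nor the bounds involve $H$. The inversion may be fast or slow compared with the beat frequencies of the modes. Some initial fields must be excluded, since $\psi=0$ is a solution when $u=0$.

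The idea is that unsaturated gain expands volumes in the space of fields, which bounded motion cannot sustain. This is the reasoning behind the positivity of entropy production [15]. It does not apply directly, because the relaxation of $D$ contracts the full phase space strongly. We isolate the field with an invariant cone, a device from the theory of inertial manifolds [16].

First we check boundedness. Equation (2) keeps $0<D_x\le g_x$ and gives $\int_t^{t+1}D_xI_x\,dt'\le(1+\tau)g_x$. So the source $D\psi$ has bounded square integral over every unit time interval. The passive propagator decays exponentially. Hence a bounded set of initial fields stays in a fixed ball for all time.

Let $(\varphi,\eta)$ be the variation of $(\psi,D)$ caused by a variation of $\psi(0)$, so that $\eta(0)=0$. With $\theta_x=\mathrm{Re}\,\psi_x^*\varphi_x$,

$$\dot\varphi=(-iH-\Gamma+D)\varphi+\eta\psi,\qquad\tau\dot\eta_x=-(1+I_x)\eta_x-2D_x\theta_x.$$

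Define

$$Q=|\varphi|^2-\sum_x\frac{\tau\eta_x^2}{2D_x},\qquad\lambda=\frac\epsilon\tau,\qquad w_x=\frac{g_x}{D_x}\ge1,\qquad y_x=1+w_x-2\epsilon>0.$$

Differentiating, and then minimizing over each $\eta_x$, we find

$$\dot Q+2\lambda Q=2\varphi^\dagger(\lambda+D-\Gamma)\varphi+\sum_x\Big[4\eta_x\theta_x+\frac{y_x+I_x}{2D_x}\eta_x^2\Big]\ge F(\varphi),$$

$$F(\varphi)=2\varphi^\dagger(\lambda+D-\Gamma)\varphi-\sum_x\frac{8D_x\theta_x^2}{y_x+I_x}. \tag{16}$$

Since $\theta_x^2\le I_x|\varphi_x|^2$, we have $F\ge2(\lambda-\|\Gamma\|-3\max g_x)|\varphi|^2=0$. Consequently

$$|\varphi(t)|^2\ge Q(t)\ge e^{-2\lambda t}|\varphi(0)|^2.$$

The real $2L\times2L$ Jacobian $X=\partial\psi(t)/\partial\psi(0)$ thus has a uniformly bounded inverse at each $t$. By Hadamard's global inverse function theorem, the map $\psi(0)\mapsto\psi(t)$ is one-to-one.

Let $q$ be the matrix of $Q(t)$ as a quadratic form in $\varphi(0)$. Then $0<q\le X^TX$, so $Xq^{-1}X^T\ge1$. Equation (16) says that $\dot q+2\lambda q\ge X^TFX$. Because $F\ge0$,

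$$\frac d{dt}\ln\det q\ge-4\lambda L+\mathrm{tr}F=4\Big(\sum_xD_x\frac{y_x-I_x}{y_x+I_x}-K\Big). \tag{17}$$

The fraction is convex in $I_x$, so it lies above its tangent at $I_x=w_x-1$. By Eq. (2), $I_x-(w_x-1)=-\tau\dot D_x/D_x$. Omitting the site index,

$$D\,\frac{y-I}{y+I}\ge\frac{(1-\epsilon)D}{w-\epsilon}+\frac{\tau y}{2(w-\epsilon)^2}\,\dot D.$$

The first term is at least $(1-\epsilon)D^2/g$. In the second, the coefficient of $\dot D$ is a function of $D$ alone, bounded by $\tau/(1-\epsilon)$. Its time integral is therefore bounded. Using $\det q\le(\det X)^2$, we obtain along every trajectory

$$\ln|\det X(t)|\ge2(1-\epsilon)\,t\,\Big(\sum_x\frac{\overline{D_x^2}}{g_x}-K'\Big)-\frac{2\tau G}{1-\epsilon}. \tag{18}$$

Now integrate $|\det X(t)|$ over a ball of initial fields. The map is one-to-one, so the integral is the volume of the image, which is bounded in $t$. Thus $\sum_{j\ge1}j^{-2}|\det X(j)|$ is integrable, and hence finite almost everywhere. Wherever it is finite, Eq. (18) implies Eq. (14).

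Finally, Eqs. (2) and (3) give $\overline P=G-\sum_x\overline{D_x}+o(1)$. The Schwarz inequality gives $(\sum_x\overline{D_x})^2\le G\sum_x\overline{D_x^2}/g_x$. This proves Eq. (15).

The loss term $\sqrt{GK}$ is optimal as $\tau\to0$, and cannot be replaced by the single-site value $K$. To see this, take $g_x=g$ and $u=0$. Let $\Pi$ project on the uniform vector, and set

$$H=\Omega(1-\Pi),\qquad\Gamma=\kappa_0\Pi+\kappa_1(1-\Pi),\qquad0<\kappa_0<g<\Omega.$$

There is a uniform steady state with $D_x=\kappa_0$ and $I=g/\kappa_0-1$. Put $\beta=(1+I)/\tau$, $\alpha=\kappa_0I/(1+I)$ and $z'=z-\kappa_0+\kappa_1$. Uniform perturbations decay, apart from the overall phase. The others grow as $e^{zt}$, with

$$(z+\beta)(z'^2+\Omega^2)+2\alpha\beta z'=0.$$

As $\tau\to0$, one root tends to $-\infty$ and the other two have $\mathrm{Re}\,z\to\kappa_0^2/g-\kappa_1$. So for $\kappa_1>\kappa_0^2/g$ and small $\tau$, an open set of initial fields is attracted to this state, up to its phase. It has $G-P=L\kappa_0$, and

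$$\frac{(G-P)^2}{GK}=\frac{L\kappa_0^2}{g[\kappa_0+(L-1)\kappa_1]}.$$

This ratio tends to 1 as $L\to\infty$ and $\kappa_1\downarrow\kappa_0^2/g$.

We return to the random chain, with uniform pump $g$ and $\epsilon<1$. Equation (15) says that **every realization emits $gL-O(\sqrt L)$**. Asymptotically all the available power is extracted, however short the localization length. Two further consequences follow.

*The far end does not go dark.* Under illumination from the left, the mean power $\kappa\overline{I_L}$ leaving on the right is eventually bounded below. The bound is positive and independent of the realization and of $L$, for all large $L$.

To prove this, write $\|f\|^2=\overline{|f|^2}$ and omit terms that vanish as $t\to\infty$. Fix an integer $m>4K'/g$ and let $L>m$. By Eq. (14), one of the last $m$ sites has $\overline{D_x}\le g/2$. Equation (2) then gives $\|\psi_x\|^2\ge1/2$ at that site.

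Cut $\psi$ off smoothly within unit distance of the ends of $[0,t]$, which adds a negligible source. Split it into frequencies below and above $\Omega$. Put $B=\sup|V|+\kappa+g$. Since $\|D_x\psi_x\|\le g$, the source at each site is at most $B_1=g+\sqrt{2\kappa}\sup|u|$. By Eq. (1) and Parseval's identity, the high-frequency part at every site is at most $B_1/(\Omega-B-2)$. Solving Eq. (1) for the low-frequency part of $\psi_{x-1}$ gives

$$\|\psi_{x-1}\|\le(\Omega+B)\|\psi_x\|+\|\psi_{x+1}\|+\frac{B_1}{\Omega-B-2}$$

for all $x\ge2$ and $\Omega>B+2$. Choosing $\Omega$ large first, we see that $\|\psi_{x-1}\|$ is as small as we please once $\|\psi_x\|$ and $\|\psi_{x+1}\|$ are small enough. Start from $\psi_{L+1}=0$ and iterate $m-1$ times. If $\|\psi_L\|$ were below some constant independent of $L$, all of the last $m$ sites would have $\|\psi_x\|^2<1/2$, a contradiction.

*Adding saturation does not rescue the single-frequency equation.* Fix the input $u_0e^{-i\omega t}$. With probability $1-O(L^{-s/2})$, every solution of Eqs. (1) and (2) with $\psi\propto e^{-i\omega t}$ and static $D$ is linearly unstable.

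Indeed, if such a solution has $\sum D_x^2/g>K'$, then Eq. (18) shows that some perturbation grows exponentially. Otherwise it has $P\ge gL-O(\sqrt L)$. But its output is

$$v=S_0u-\tfrac i{\sqrt2}(1+S_0)W^\dagger h^{-1}D\psi,$$

and $|D_x\psi_x|=g\sqrt{I_x}/(1+I_x)\le g/2$. Hence $|v|\le|u_0|+CU$, where $U=\sum_x(|h^{-1}_{1x}|+|h^{-1}_{Lx}|)$. Equation (6) gives $\langle U^s\rangle\le C$. An output of order $L$ requires $U\ge c\sqrt L$, which has probability $O(L^{-s/2})$.

The scope of these results should be kept in mind. They are proved for the coupled-mode equation (1), with the polarization eliminated. Equation (13) concerns static gain, and we have not derived the approximation (12) from the dynamics (2). Result II is free of that approximation but requires $\epsilon<1$. It does not determine how an individual sample divides its output between the two ends.

In summary, the divergence found in Ref. [4] is replaced by two quantitative laws once the gain saturates. In a stationary state, coherent transmission decays with exactly the passive localization length, whereas absorption shortens that length. In the time-dependent problem, the emitted power is at least $G-\sqrt{GK/(1-\epsilon)}$ for any disorder, and so grows in proportion to the length. Neither law is symmetric between absorption and amplification.

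---

[1] N. M. Lawandy, R. M. Balachandran, A. S. L. Gomes, and E. Sauvain, Nature **368**, 436 (1994).

[2] Z. Q. Zhang, Phys. Rev. B **52**, 7960 (1995).

[3] J. C. J. Paasschens, T. Sh. Misirpashaev, and C. W. J. Beenakker, Phys. Rev. B **54**, 11887 (1996).

[4] X. Jiang, Q. Li, and C. M. Soukoulis, Phys. Rev. B **59**, R9007 (1999); cond-mat/9904309.

[5] H. Bahlouli *et al.*, cond-mat/0505469; B. Nistad and J. Skaar, Phys. Rev. E **78**, 036603 (2008).

[6] A. L. Burin, M. A. Ratner, H. Cao, and S. H. Chang, Phys. Rev. Lett. **88**, 093904 (2002); F. Klopp, Anal. PDE **9**, 259 (2016).

[7] Y. V. Fyodorov and J. Meibohm, arXiv:2511.13574; Y. V. Fyodorov, arXiv:2608.15562.

[8] X. Jiang and C. M. Soukoulis, Phys. Rev. Lett. **85**, 70 (2000); J. Andreasen and H. Cao, arXiv:1008.3993.

[9] H. E. Türeci, A. D. Stone, and B. Collier, Phys. Rev. A **74**, 043822 (2006); A. Cerjan and A. D. Stone, Phys. Rev. A **90**, 013840 (2014).

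[10] C. L. Tang, H. Statz, and G. deMars, J. Appl. Phys. **34**, 2289 (1963).

[11] N. Minami, Commun. Math. Phys. **177**, 709 (1996). The form used here is Theorem 4.1 of E. Hamza, R. Sims, and G. Stolz, arXiv:0907.4771.

[12] F. Wegner, Z. Phys. B **44**, 9 (1981).

[13] R. M. Fano, J. Franklin Inst. **249**, 57 (1950).

[14] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, Boston, 1985).

[15] D. Ruelle, J. Stat. Phys. **85**, 1 (1996).

[16] J. Mallet-Paret and G. R. Sell, J. Am. Math. Soc. **1**, 805 (1988).
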